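\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Cam}{\mathrm{Cam}}
\newcommand{\CalCam}{\mathrm{CalCam}}
\newcommand{\Cambar}{\overline{\mathrm{Cam}}}
\newcommand{\CalCambar}{\overline{\mathrm{CalCam}}}
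\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title{Stable embeddings and the boundary of camera moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a moduli theory for varieties with a subvariety of arbitrary codimension. It compactifies the space of smooth subvarieties of any smooth complex projective variety so that the limits remain both embedded and mildly singular. For example, smooth curves degenerate to nodal curves embedded in semi-log canonical degenerations of the ambient space. The compactification is a proper Deligne--Mumford stack with projective coarse space. We apply the theory to compactify the moduli spaces of uncalibrated and calibrated cameras, answering a question of Lieblich and Van Meter.
\end{abstract}

\section{Introduction}

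This paper studies degenerations of a variety together with a subvariety of higher codimension, a problem that arises in multiview geometry. Lieblich and Van Meter \cite{LVM} construct moduli spaces $\Cam_n$ and $\CalCam_n$ of uncalibrated and calibrated camera configurations and, extending \cite{AST}, embed them in Hilbert schemes. In \cite[\S5]{LVM} they ask what the boundary of these spaces should be: how to treat colliding camera centers, whether the image planes should degenerate, and whether threefolds with an embedded curve have a good moduli theory.

The last question is of interest well beyond vision. When a smooth curve degenerates, the Hilbert scheme keeps it embedded but allows nilpotents and embedded points. Stable maps keep it nodal but give up the embedding. For divisors, the theory of stable pairs of Koll\'ar, Shepherd-Barron and Alexeev \cite{Kol23} keeps both properties by allowing the ambient variety to break. We show that this can be done in every codimension.

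We work over $\bC$, and moduli problems are posed over reduced base schemes of finite type. A \emph{projective stack} is a proper Deligne--Mumford stack with projective coarse space.

\subsection{Our results}

Let $X$ be a smooth projective variety. Roughly, a \emph{stable embedding} of codimension $c$ consists of a morphism $f:Y\to X$, a closed subscheme $Z\subset Y$, and a map $\sigma$ from the pullback of an ideal on $X$ to a rank one sheaf $L$ on $Y$. We ask that $K_Y+cL$ be $f$-ample, that the linear system $\sigma$ with weight $c$ be semi-log canonical (slc), and that $Z$ be a union of its log canonical (lc) centers. Precise versions are Definitions~\ref{def:stable} and~\ref{def:emb}. Sections~\ref{sec:moduli} and~\ref{sec:limits} prove the following.

\begin{thm}\label{thm:main}
Let $H$ be the Hilbert scheme of $X$ for a fixed Hilbert polynomial, and let $H^\circ\subset H_{\rm red}$ be the locus of smooth subschemes of pure codimension $c\ge2$. Then $H^\circ$ is a dense open substack of a projective stack $\Hbar$ of stable embeddings $Z\subset Y\to X$.
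\begin{enumerate}
\item The universal $Z$ and $Y$ are flat over $\Hbar$, with reduced Cohen--Macaulay fibers. In each fiber, $Y$ is smooth at the generic points of $Z$.
\item In each fiber, both $Y$ and $Z$ underlie slc pairs. In particular, if $\dim Z=1$ then $Z$ is a nodal curve.
\item The inclusion of $H^\circ$ extends to a morphism $\Hbar\to H$. For connected curves, the map to the space of stable maps to $X$ also extends.
\item The construction, with properties (1) and (2), also applies when $X$ ranges over the smooth connected fibers of a flat projective family over a projective stack. In particular, it compactifies the moduli stack of pairs $(X,Z)$ with fixed numerical invariants, where $X$ and $Z$ are smooth and $K_X$ is ample.
\end{enumerate}
\end{thm}

In Section~\ref{sec:cameras} we return to cameras. Recall that $\Cam_n$ parametrizes $n$-tuples of linear projections $\varphi_i:\bP^3\dashrightarrow\bP^2$ with distinct centers, up to automorphisms of $\bP^3$. Fix smooth conics $C_1,\dots,C_n\subset\bP^2$. Let $\CalCam_n^\circ$ be the space of configurations together with a smooth conic $C\subset\bP^3$ that each $\varphi_i$ maps isomorphically onto $C_i$. Both spaces are smooth \cite{LVM}.

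\begin{thm}\label{thm:cam}
Let $n\ge2$.
\begin{enumerate}
\item The space $\Cam_n$ is dense and open in a normal projective variety $\Cambar_n$ over which the universal configuration extends flatly. Each fiber is a Gorenstein slc threefold $Y$ with distinct smooth points $p_1,\dots,p_n$ and morphisms $\varphi_i:Y\setminus\{p_i\}\to\bP^2$. Near $p_i$, the map $\varphi_i$ is given by a system of local coordinates.
\item The space $\CalCam_n^\circ$ is dense and open in a normal projective stack $\CalCambar_n$ over which the universal configuration extends flatly. Each fiber is a Cohen--Macaulay threefold $Y$ with $p_i$ and $\varphi_i$ as in (1), together with a connected nodal curve $C\subset Y\setminus\{p_1,\dots,p_n\}$ of arithmetic genus $0$. Each $\varphi_i$ maps $C$ onto $C_i$ with degree $1$.
\item The decalibration morphism and the two embeddings of \cite{LVM} extend to a commutative diagram
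\[
\begin{tikzcd}
\CalCambar_n\ar[r]\ar[d] & \Hilb_{C_1\times\cdots\times C_n\subset(\bP^2)^n}\ar[d]\\
\Cambar_n\ar[r] & \Hilb_{(\bP^2)^n}.
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

Thus the image planes need not degenerate. The ambient space breaks in such a way that the centers stay apart, every camera stays a pinhole, and the calibrating curve stays reduced.

\subsection{Methodological contributions}

The construction rests on three ideas.

\begin{enumerate}
\item We use the \emph{ideal of $Z$ as a boundary}, with weight equal to the codimension. This makes $Z$ an lc center, and lc centers behave well in stable families. Compactifications that preserve embeddings were known for points \cite{FM} and for divisors \cite{Hacking,Kol23}. For curves in higher codimension the closest construction is that of Kim--Kresch--Oh \cite{KKO}, whose maps are unramified in a logarithmic sense but need not be injective. Resolution of singularities gives good embedded models of a given family, even functorially \cite{ATW}. Our models are instead singled out by a stability condition, which leads to a projective moduli space.

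\item We treat ideals and cameras together, as \emph{quasimaps with source of any dimension}, and we construct their moduli (Theorem~\ref{thm:qmaps}). This was known when the source is a curve \cite{CKM,HH,HM}, and for morphisms \cite{Alexeev,DR}. A quasimap defines a generalized pair in the sense of \cite{BZ}. Generalized lc models with fixed invariants can be unbounded \cite{BH}, so we retain the sections of the linear system and not only its class.

\item The \emph{Cayley trick} replaces an ideal $(g_1,\dots,g_s)$ by the hypersurface $\sum y_ig_i=0$; see \cite{Mustata} for its use in singularity theory. We use a projective version to turn a stable quasimap into an ordinary stable pair of larger dimension.
\end{enumerate}

Some problems that remain open are listed in Section~\ref{sec:questions}.

\section{The algebraic geometry of quasimaps}\label{sec:qmaps}

This section defines stable quasimaps, first over $\bC$ and then in families. Our terminology for pairs is that of \cite{Kol13,KM}. We do not count the irreducible components of a scheme among its lc centers.

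\subsection{Basic definitions}

A scheme is \emph{demi-normal} if it is reduced, $S_2$, and at worst nodal in codimension one. We call its singular points of codimension one \emph{nodes}. An open subset is \emph{big} if its complement has codimension at least $2$.

\begin{notn}
Fix a \emph{weighted target}: a projective scheme $T$, coherent sheaves $F_1,\dots,F_r$ on $T$ with $r\ge1$, and positive rational numbers $a_1,\dots,a_r$. Put $|a|=\sum a_i$. Fix a very ample sheaf $\cO_T(1)$. Twists on a scheme over $T$ are by its pullback.
\end{notn}

\begin{defn}
A \emph{quasimap} $q$ consists of a demi-normal quasi-projective scheme $Y$, a morphism $f:Y\to T$, and maps
\[
\sigma_i:f^*F_i|_U\to L_i\qquad(1\le i\le r)
\]
to invertible sheaves on a big Gorenstein open set $U\subset Y$. Each $\sigma_i$ must be surjective at the generic points and the nodes of $Y$. We identify data that become isomorphic after shrinking $U$. We put
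\[
K_q=K_Y+\sum a_iL_i,
\]
and say that $K_q$ is \emph{$\bQ$-Cartier} if $\omega_U^{\ell}\otimes\bigotimes L_i^{\ell a_i}$ extends to an invertible sheaf on $Y$ for some $\ell>0$.
\end{defn}

\begin{defn}
Suppose that $F_i(d_i)$ is globally generated. A \emph{member} of $\sigma_i$ of degree $d_i$ is the closure of the zero divisor of $\sigma_i(v)$, where $v\in H^0(T,F_i(d_i))$ and $\sigma_i(v)$ vanishes at no generic point or node. A \emph{boundary} for $q$ is a $\bQ$-divisor
\[
\Delta=\sum_{i,j}b_{ij}H_{ij},\qquad 0<b_{ij}\le1,\quad\sum_jb_{ij}=a_i,
\]
where the $H_{ij}$ are members of $\sigma_i$. It is \emph{general} if the defining sections are general, and \emph{small} if all $b_{ij}\le1/2$.
\end{defn}

We have $K_Y+\Delta\sim_\bQ K_q+(\sum a_id_i)f^*\cO(1)$. Suppose this class is $\bQ$-Cartier. Let $\pi:\wt Y\to Y$ be a resolution of the normalization such that, for each $i$, the image of $\pi^*f^*F_i$ in the sheaf of rational sections of $L_i$ is an invertible sheaf $M_i$. The section defining $H_{ij}$ gives a divisor $\wt H_{ij}$ in a base point free subsystem of $|M_i(d_i)|$. Define $\Gamma$ by
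\begin{equation}\label{eq:gamma}
K_{\wt Y}+\Gamma+\sum b_{ij}\wt H_{ij}=\pi^*(K_Y+\Delta).
\end{equation}
Replacing a section $v$ by $v'$ adds the same multiple of $\operatorname{div}(v'/v)$ to both sides. So $\Gamma$ does not depend on $\Delta$. It can be computed using local sections of the $F_i$, so it does not depend on $\cO_T(1)$ or on the $d_i$. We call $\pi$ a \emph{log resolution} if $\Gamma$ has simple normal crossing (snc) support.

\begin{defn}\label{def:stable}
The quasimap $q$ is \emph{slc} if $K_q$ is $\bQ$-Cartier and, on a log resolution, the coefficients of $\Gamma$ are at most $1$. Its \emph{lc centers} are the images of the strata of $\Gamma^{=1}$. It is \emph{stable} if, in addition, $Y$ is connected and projective and $K_q$ is $f$-ample.
\end{defn}

\begin{lem}\label{lem:members}
If $(Y,\Delta)$ is slc for one boundary $\Delta$, then $q$ is slc. If $q$ is slc and $\Delta$ is a general boundary, then $(Y,\Delta)$ is slc. If $\Delta$ is also small, then $q$ and $(Y,\Delta)$ have the same lc centers.
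\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:gamma}, as the $\wt H_{ij}$ are effective. For general sections, $\operatorname{Supp}\Gamma+\sum\wt H_{ij}$ is a reduced snc divisor by Bertini's theorem. This gives the other two.
\end{proof}

\begin{example}\label{ex:smooth}
Let $Z\subset X$ be smooth of pure codimension $c\ge2$. Take $T=Y=X$, $F_1=I_Z$ and $a_1=c$, and let $\sigma_1$ be the inclusion $I_Z\subset\cO_X$. On the blowup of $Z$, the divisor $\Gamma$ is the reduced exceptional divisor. So this quasimap is stable, and its lc centers are the components of $Z$.
\end{example}

\begin{example}\label{ex:cameras}
Take $T$ to be a point, with $F_i=\bC^3$ and $a_i=3$ for $1\le i\le n$. A camera configuration with distinct centers is a quasimap with $Y=\bP^3$ and $L_i=\cO(1)$. It is slc, and its lc centers are the camera centers. Since $K_q=\cO(3n-4)$, it is stable for $n\ge2$.
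\end{example}

\subsection{Relativization}\label{sec:rel}

\begin{defn}
A \emph{family of quasimaps} over a reduced scheme $S$ consists of a flat projective morphism $Y\to S$, a morphism $f:Y\to T$, and maps $\sigma_i:f^*F_i|_U\to L_i$ on an open set $U$ that is big in every fiber, such that each fiber is a quasimap. It is \emph{stable} if its fibers are stable and $K_{Y/S}+\sum a_iL_i$ is $\bQ$-Cartier.
\end{defn}

From now on $(B,0)$ denotes a smooth pointed curve, which we shrink freely around $0$. We write $B^\circ=B\setminus\{0\}$, and $t$ for a local parameter at $0$. Here are two stable limits of curves in $\bP^3$. In both, $F_1$ is the ideal of the total space in $\bP^3\times B$, and $a_1=2$.

\begin{example}
Let two skew lines, with local ideals $(x,z)$ and $(y,z-t)$, collide. The Hilbert limit has an embedded point. Let $\pi:Y\to\bP^3\times B$ be the blowup of the point of collision, with exceptional divisor $D$, and let $Z$ be the strict transform of the family of curves. The ideal pulls back to $I_Z(-2D)$. Hence $L_1=\cO(-2D)$ and $K_q=\pi^*K_{\bP^3}-D$. This family is stable. Its limit curve consists of two disjoint chains of two lines in $\operatorname{Bl}_p\bP^3\cup\bP^3$.
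\end{example}

\begin{example}
The conics $w=x^2-t^2yz=0$ degenerate to a double line, as do the calibrating conics of \cite{LVM}. Blow up $(w,x,t)$ with weights $(2,1,1)$. Again $L_1=\cO(-2D)$ and $K_q=\pi^*K_{\bP^3}-D$, and the family is stable. The limit curve is a smooth rational curve in the $\bP(2,1,1)$-bundle $D$, and it doubly covers the line.
\end{example}

We will need several known results about pairs. Let $W\to S$ be flat and projective with demi-normal fibers. A \emph{family of divisors} on $W$ is an effective relative Cartier divisor on an open set that is big in every fiber, containing no node of a fiber. Given families of divisors $D_j$, we say that $(W,\sum b_jD_j)\to S$ is \emph{stable} if the fibers are stable pairs and $K_{W/S}+\sum b_jD_j$ is $\bQ$-Cartier.

\begin{enumerate}
\item[(F1)] For fixed rational coefficients, dimension and volume, stable families over reduced schemes are represented by a reduced projective stack \cite[Theorems 4.1 and 8.2]{Kol23}, \cite{KP}.

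\item[(F2)] A family $(Y,\Delta)\to B$ with $K_Y+\Delta$ $\bQ$-Cartier has slc special fiber if and only if $(Y,\Delta+Y_0)$ is slc near $Y_0$. It is then called \emph{locally stable}. This property is preserved by finite base change, and by normalization when the conductor is added to $\Delta$. It implies that $\Delta$ contains no generic point or node of $Y_0$, and that every lc center of $(Y,\Delta)$ meeting $Y_0$ dominates $B$ \cite[Chapter 2]{Kol23}. An lc center of $(Y,\Delta+Y_0)$ that is nowhere dense in $Y_0$ is an lc center of $(Y_0,\Delta_0)$ \cite[\S4.4]{Kol13}.

\item[(F3)] In an slc pair, an intersection of lc centers is a union of lc centers, a union of lc centers is seminormal, and a minimal lc center is normal \cite{Ambro,Fuj14}. In particular, two unions of lc centers have reduced intersection, because their union is seminormal.

\item[(F4)] A union of lc centers of an lc pair is Du Bois. In a flat projective family over a connected base with equidimensional Du Bois fibers, if one fiber is Cohen--Macaulay then all are \cite[Theorem 1.4 and \S7]{KK}.

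\item[(F5)] Let $(Y,\Delta)$ be a dlt pair, projective over a normal variety $V$. Suppose that it has a good minimal model over an open set $V^\circ$, and that every stratum of $\lfloor\Delta\rfloor$ meets the preimage of $V^\circ$. Then it has a good minimal model over $V$ \cite[Theorem 1.1]{HX}.
\end{enumerate}

\section{Moduli and stable reduction}\label{sec:moduli}

Most of this section is devoted to the next theorem. Afterwards we let the target vary and add the subscheme $Z$.

\begin{thm}\label{thm:qmaps}
Fix a weighted target, an integer $m\ge1$ and a polynomial $\nu$. Stable families of $m$-dimensional quasimaps with $(K_q+ef^*\cO(1))^m=\nu(e)$ are represented, on reduced schemes, by a reduced projective stack $\cQ$.
\end{thm}

The proof has three steps. We attach a stable pair to each stable quasimap. We prove that one-parameter families have stable limits. Finally, we show that the resulting map to the moduli of pairs is representable and finite.

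\subsection{The Cayley pair}

Choose $d_0$ such that every $F_i(d_0)$ is globally generated, and then $d$ with $(d-d_0)|a|\ge2m+4$. Put
\[
A_q=K_q+d|a|f^*\cO(1).
\]

\begin{lem}\label{lem:cone}
Let $(Y,\Delta)$ be an slc pair of dimension at most $m+1$, projective over a point or a curve $S$. Let $f:Y\to T$ be a morphism such that $K_Y+\Delta$ is ample over $T\times S$. Then $K_Y+\Delta+ef^*\cO(1)$ is ample over $S$ for $e>2m+2$. In particular, $A_q-f^*\cO(1)$ is ample for every stable quasimap $q$ of dimension $m$.
\end{lem}
\begin{proof}
We may normalize $Y$. By the cone theorem \cite[Theorem 1.1]{Fuj11}, each $(K_Y+\Delta)$-negative extremal ray over $S$ is spanned by a curve $C$ with $-(K_Y+\Delta)\cdot C\le2m+2$. Such a curve is not contracted by $f$. So the class is nef for $e=2m+2$. It is ample for $e\gg0$, hence for all $e>2m+2$. For the last claim, use a general boundary of degree $d_0$.
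\end{proof}

Choose vector spaces $V_i$ of dimension at least $2$ with surjections onto $H^0(T,F_i(d))$, and an integer $k\ge2\max a_i$. Let $P_i$ be the space of lines in $V_i$, and put $P=\prod_iP_i^k$. Fix a smooth divisor $G\subset P$ such that $K_P+\frac12G$ is ample.

\begin{defn}
Given a family of quasimaps $q$, let $D_i$ be the family of divisors on $Y\times P_i$ given by $\{(y,[v]):\sigma_i(v)(y)=0\}$. Let $D_{i1},\dots,D_{ik}$ be its $k$ pullbacks to $W=Y\times P$. The \emph{Cayley pair} of $q$ is $(W,\Delta_W)$, where
\[
\Delta_W=\sum_{i,j}\frac{a_i}{k}D_{ij}+\frac12(Y\times G).
\]
\end{defn}

\begin{lem}\label{lem:cayley}
A family of $m$-dimensional quasimaps is stable if and only if its Cayley pair is a stable family.
\end{lem}
\begin{proof}
On $U\times P$ we have
\begin{equation}\label{eq:product}
K_{W/S}+\Delta_W\sim_\bQ \operatorname{pr}_Y^*A_q+\operatorname{pr}_P^*A_P,
\end{equation}
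where $A_P=K_P+\frac12G+\sum\frac{a_i}k\cO_{ij}(1)$ is a fixed ample class. So the two $\bQ$-Cartier conditions are equivalent.

Take a log resolution $\wt Y$ of a fiber. The crepant pullback of $\Delta_W$ to $\wt Y\times P$ is
\begin{equation}\label{eq:crepant}
\Gamma\times P+\sum\frac{a_i}k\wt D_{ij}+\frac12(\wt Y\times G),
\end{equation}
where $\wt D_{ij}$ is the bundle of hyperplanes defined by the surjection $V_i\otimes\cO\to M_i(d)$. If the Cayley pair is slc, the coefficients of $\Gamma$ are therefore at most $1$.

Conversely, suppose they are at most $1$. Since $a_i/k\le1/2$, the divisor \eqref{eq:crepant} is at most the average of
\[
\Gamma\times P+\sum\wt D_{ij}\qquad\text{and}\qquad\Gamma\times P+\wt Y\times G.
\]
Both have snc support, because the $\wt D_{ij}$ are smooth over $\wt Y$ and come from different factors of $P$. Both have coefficients at most $1$. So the Cayley pair is slc. The ampleness conditions are now equivalent by \eqref{eq:product} and Lemma~\ref{lem:cone}.
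\end{proof}

Next we recover the linear systems from the divisors.

\begin{lem}\label{lem:recover}
Let $Y\to S$ be flat and projective with demi-normal fibers, with $S$ reduced. Let $D_i$ be families of divisors on $Y\times P_i$, and define $\Delta_W$ as above. Assume that $K_{W/S}+\Delta_W$ is $\bQ$-Cartier, and that $D_i$ is a hyperplane over every generic point of every fiber of $Y\to S$. Then $D_i$ is the divisor of a unique map from $V_i\otimes\cO_U$ to an invertible sheaf, where $U$ is big in every fiber. This map is surjective at the generic points and nodes of the fibers.
\end{lem}
\begin{proof}
Let $u\in Y$ have codimension at most $1$ in its fiber. Choose a general basis $e_0,\dots,e_N$ of $V_i$, with dual coordinates $y_l$. Over the generic points of $Y$, the divisor $D_i$ has an equation $y_0+\sum_{l\ge1}s_ly_l$ with rational functions $s_l$. By generality, $D_i$ restricts to a relative Cartier divisor on $Y\times[e_0]$ near $u$. Let $h$ be its equation.

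We claim that each $hs_l$ is regular at $u$. It is enough to check this at generizations $x$ of $u$ with $\operatorname{depth}\cO_{Y,x}\le1$. Since $S$ is reduced and the fibers are $S_2$, there are three cases.

Suppose first that $x$ is generic in its fiber. Near the generic points of the fiber containing $u$, the restriction of $D_i$ to the line through $[e_0]$ and $[e_l]$ is a relative Cartier divisor of degree $1$ that avoids $[e_0]$. So $s_l$ is regular at these points. By semicontinuity of fiber dimension, it is regular at the generic points of all nearby fibers.

Suppose next that $x$ is a regular point of codimension one in a generic fiber. Then $\cO_{Y,x}$ is a discrete valuation ring. So $D_i$ has an equation $\sum h_ly_l$ with $h_l\in\cO_{Y,x}$, and $h/h_0$ is a unit. Thus $hs_l=(h/h_0)h_l$ is regular.

Suppose finally that $x$ is a node of a generic fiber. On each of the two \'etale local branches, $D_i$ is a flat family of hyperplanes. Since $W$ is Gorenstein along $x\times P$, the divisor $\sum\frac{a_i}kD_{ij}$ is $\bQ$-Cartier there. Its restrictions to $x\times P$ from the two branches therefore agree. The $D_{ij}$ come from different factors, so the two hyperplanes over $x$ agree. Hence $(1:s_1:\dots:s_N)$ is a morphism on $\Spec\cO_{Y,x}$, and we conclude as in the second case.

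This proves the claim. The equation $h(y_0+\sum s_ly_l)$ defines a relative Cartier divisor near $u\times P_i$. It agrees with $D_i$ on the generic fibers, hence everywhere. Such an equation is unique up to a unit on $Y$, so the local equations glue to the required map. The map is surjective at the nodes of the fibers because $D_i$ contains no node of a fiber.
\end{proof}

\subsection{Stable reduction}

\begin{prop}\label{prop:reduction}
After a finite base change, every stable family of quasimaps over $B^\circ$ extends to a stable family over $B$.
\end{prop}
\begin{proof}
Let $Y^\circ\to B^\circ$ be the family. Apply semistable reduction \cite[Theorem 7.17]{KM} to a model of the normalization of $Y^\circ$. After a base change we obtain a smooth scheme $\wt Y$, projective over $T\times B$, with the following properties. It restricts to a log resolution over $B^\circ$. Each $F_i$ generates an invertible sheaf $M_i$ on $\wt Y$. The fiber $\wt Y_0$ is reduced, and $\wt Y_0+\operatorname{Supp}\Gamma$ is snc, where $\Gamma$ is extended by closure.

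Choose general sections $v_{ij}\in V_i$ for $1\le j\le k$. They define a boundary $\Delta^\circ$ on $Y^\circ$ with coefficients $a_i/k$, and divisors $\wt H_{ij}$ on $\wt Y$. Each $v_{ij}$ generates $M_i(d)$ at the generic points of $\wt Y_0$. Put
\[
\wt\Delta=\Gamma^{>0}+\sum\frac{a_i}k\wt H_{ij}.
\]
Then $(\wt Y,\wt\Delta+\wt Y_0)$ is snc and lc, and all strata of $\wt\Delta$ dominate $B$.

Over $B^\circ$, the divisor $K_{\wt Y}+\wt\Delta$ is the pullback of $K_{Y^\circ}+\Delta^\circ$ plus an effective exceptional divisor. So a dlt modification of the normalization of $(Y^\circ,\Delta^\circ)$ is a good minimal model there. Embed $T$ in a projective space and apply (F5). We obtain the canonical model $(Y',\Delta')$ of $(\wt Y,\wt\Delta)$ over $T\times B$. It extends the normalization of $(Y^\circ,\Delta^\circ)$, and it is locally stable. The map $\wt Y\dashrightarrow Y'$ extracts no divisor. Using sections of degree $d_0$ would change $K_{\wt Y}+\wt\Delta$ only by a pullback from $T$, and so would give the same $Y'$. By Lemma~\ref{lem:cone}, $K_{Y'}+\Delta'$ is therefore ample over $B$.

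By (F1), after a further base change, $(Y^\circ,\Delta^\circ)$ extends to a stable family $(Y,\Delta)$ with $\Delta=\sum\frac{a_i}kH_{ij}$. By uniqueness of stable limits, its normalization is the base change of $(Y',\Delta')$. In particular, every component of $Y_0$ comes from a component of $\wt Y_0$.

The rational map $f:Y\dashrightarrow T$ is defined on a big open set and is a morphism on the normalization. So the closure of its graph is finite over $Y$ and is an isomorphism over a big open set. Since $Y$ is $S_2$, the map $f$ is a morphism.

Put $L_i(d)=\cO_Y(H_{i1})$ on the open set where $H_{i1}$ is Cartier. For $v\in V_i$, the rational function $\sigma_i(v)/\sigma_i(v_{i1})$ has no pole along a component of $\wt Y_0$. Hence it has none along a component of $Y_0$, and it is a section of $\cO_Y(H_{i1})$. This extends $\sigma_i$, and the extension factors through $f^*F_i(d)$ because it does so generically. It is surjective at the generic points and nodes of $Y_0$, since $H_{i1}$ avoids them.

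For the same reason, $\sigma_i(v_{ij})$ vanishes on no component of $Y_0$, so its divisor is $H_{ij}$. Thus $\Delta_0$ is a boundary for the special fiber. By Lemma~\ref{lem:members}, the special fiber is slc. Since $K_Y+\Delta$ is $\bQ$-Cartier and ample over $B$, the extension is stable.
\end{proof}

\subsection{Representability}

\begin{proof}[Proof of Theorem~\ref{thm:qmaps}]
By \eqref{eq:product}, the polynomial $\nu$ determines the volume of the Cayley pair. So Lemma~\ref{lem:cayley} gives a functor $\cQ\to\cP$, where $\cP$ is one of the stacks in (F1). Let $S\to\cP$ be \'etale with $S$ affine, and let $(W;D_{ij},G_W)$ be the corresponding family. By \'etale descent, it suffices to show that the fiber product is represented, on reduced schemes, by a reduced finite $S$-scheme.

Fix a point $o\in P$. An identification of $W$ with a Cayley pair gives three morphisms: the projection $p:W\to P$, the projection $\rho:W\to W$ onto $Y\times\{o\}$, and $g=f\circ\operatorname{pr}_Y:W\to T$. Consider the following conditions on a point $(p,\rho,g)$ of the scheme $\Hom_S(W,P\times W\times T)$.
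\begin{enumerate}
\item[(a)] We have $p\rho=o$, $\rho^2=\rho$ and $g\rho=g$. The morphism $p$ is flat. With $Y=p^{-1}(o)$, the morphism $(\rho,p):W\to Y\times P$ is an isomorphism.
\item[(b)] We have $G_W=Y\times G$. For each $i$, the $D_{ij}$ are the $k$ pullbacks of a single divisor $D_i$ on $Y\times P_i$.
\item[(c)] Each $D_i$ is a hyperplane over each generic point of $Y$.
\item[(d)] With $f=g|_Y$, the maps given by Lemma~\ref{lem:recover} factor through $f^*F_i(d)$, and the resulting quasimap has polynomial $\nu$.
\end{enumerate}

We impose these in turn, taking the reduced structure each time. Condition (a) is locally closed. Equality of two families of divisors is a closed condition, since over a curve a family of divisors is the closure of its generic fiber. A divisor is a pullback from one factor of $P$ exactly when it is invariant under the projective linear groups of the other factors. So (b) is closed.

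The degree of $D_i$ over a generic point $y$ of a fiber can be computed on a general line $y\times\ell$, along which $D_i$ is Cartier. It is therefore constant near $y$, and (c) is closed. In (d), we ask that certain maps to an invertible sheaf vanish on a whole fiber of $U$. This is closed because $U$ is flat over the base with reduced fibers. The polynomial is locally constant.

We obtain a reduced locally closed subscheme $Q_S$ of the $\Hom$-scheme. By Lemmas~\ref{lem:cayley} and~\ref{lem:recover}, it represents the fiber product. It is separated over $S$.

To see that $Q_S$ is of finite type, put $\Lambda=K_W+\Delta_W$ on a fiber. By \eqref{eq:product} we have $p^*A_P+\rho^*\Lambda\equiv\Lambda$. By Lemma~\ref{lem:cone}, the class $\Lambda-g^*\cO(1)$ is nef. So the graph of $(p,\rho,g)$ has degree at most $(3\Lambda)^{\dim W}$ for the product polarization. Reduced equidimensional subschemes of bounded degree have only finitely many Hilbert polynomials, so $Q_S$ is of finite type. By Proposition~\ref{prop:reduction} and the separatedness of $\cP$, it is proper over $S$.

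It remains to show that the fibers of $Q_S\to S$ are finite. The morphism $p$ has connected fibers and is defined by the multiples of $G_W$. So it is determined up to the finite group $\Aut(P,G)$. Given $p$, two choices of $\rho$ differ by a morphism from $P$ to the affine group $\Aut(Y,A_q)$ that sends $o$ to the identity. Hence they are equal. Given $p$ and $\rho$, the divisors $D_i$ determine the maps $V_i\otimes\cO_U\to L_i(d)$. Since $d>d_0$, the space $H^0(F_1(d))$ contains the products $xv$ with $x\in H^0(\cO_T(1))$ and $v\in H^0(F_1(d-1))$. The ratios $\sigma_1(xv)/\sigma_1(x'v)$ then determine $f$.
\end{proof}

\subsection{Varying the target}

Let $\cS$ be a projective stack and $T\to\cS$ a projective morphism with a relatively very ample sheaf. Let the $F_i$ be coherent sheaves on $T$, with weights $a_i$.

\begin{cor}\label{cor:relative}
Stable quasimaps to the fibers of $T\to\cS$, with fixed $m$ and $\nu$, are represented by a reduced projective stack $\cQ$.
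\end{cor}
\begin{proof}
Let $S\to\cS$ be \'etale with $S$ affine. Compactify $T_S\to S$ to a morphism of projective schemes $\overline T\to\overline S$ in which $T_S$ is the preimage of $S$, and extend the $F_i$. Among stable quasimaps to $\overline T$, those for which $Y\to\overline S$ is constant form an open and closed substack, and this substack maps to $\overline S$. Its part over $S$ represents our problem over $S$ and is proper over $S$. These stacks glue to a Deligne--Mumford stack $\cQ$, proper over $\cS$.

Let $u:Y\to\cQ$ be the universal family, and take $d$ large enough for every fiber. The class $\lambda=u_*(A_q^{m+1})$ is represented by a $\bQ$-line bundle, the leading coefficient of the Knudsen--Mumford expansion. By \eqref{eq:product}, its restriction to a fiber of $\cQ\to\cS$ is numerically a positive multiple of the corresponding class for the Cayley pair. The latter class is ample on any proper normal base that maps finitely to the moduli of stable pairs \cite[Theorem 1.2]{PX}. So a multiple of $\lambda$ descends to a line bundle on the coarse space of $\cQ$ that is ample over the coarse space of $\cS$.
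\end{proof}

\subsection{Moduli of stable embeddings}

\begin{defn}\label{def:emb}
A \emph{stable embedding} is a stable quasimap $q$ together with a reduced closed subscheme $Z\subset Y$ that is a union of lc centers of $q$. In a family, we require $Z$ to be flat over the base.
\end{defn}

\begin{prop}\label{prop:emb}
For a fixed or varying weighted target, stable embeddings are represented by a disjoint union $\cE$ of reduced projective stacks.
\end{prop}
\begin{proof}
The relative Hilbert scheme of the universal family over $\cQ$ is a disjoint union of projective stacks. We show that the stable embeddings form a closed subset of it.

Over a dense open subset of any integral base, a family of quasimaps has a simultaneous log resolution. There the lc centers of the fibers are the components of the fibers of finitely many closed subsets. So our subset is constructible.

Now take a stable family over $B$ and a flat closed subscheme $Z\subset Y$ such that $Z_b$ is a reduced union of lc centers for $b\ne0$. Let $\Delta$ be a small boundary that is general for both $Y$ and $Y_0$. Then $(Y,\Delta)$ is locally stable, and $Z$ is a reduced union of its lc centers. Thus $Z$ and $Y_0$ are both unions of lc centers of $(Y,\Delta+Y_0)$. By (F3), the scheme $Z_0=Z\cap Y_0$ is reduced and is a union of lc centers of that pair. By (F2) and Lemma~\ref{lem:members}, it is a union of lc centers of the special fiber.
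\end{proof}

\section{The geometry of stable limits}\label{sec:limits}

We now describe the stable limit of a smooth subvariety, and then deduce Theorem~\ref{thm:main}.

\begin{notn}\label{notn:limit}
Let $q$ be a stable family over $B$ such that $Y$ is smooth over $B^\circ$. Then $Y$ is normal. Let $Z\subset Y$ be an irreducible closed subvariety of codimension $c\ge2$ that dominates $B$ and is smooth over $B^\circ$. Assume that $a_1=c$. Assume also that, in a neighborhood of $Z$ over $B^\circ$, the image of $\sigma_1$ is $I_ZL_1$ and the other $\sigma_i$ are surjective.

Let $\Delta$ be a general small boundary in which $\sigma_1$ contributes $k$ members with coefficient $c/k$. Let $\Delta^\sharp$ be a general boundary in which $\sigma_1$ contributes $c$ members with coefficient $1$. By Lemma~\ref{lem:members} and (F2), both $(Y,\Delta)$ and $(Y,\Delta^\sharp)$ are locally stable.
\end{notn}

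\subsection{Singularities of the subvariety}

\begin{prop}\label{prop:sing}
The variety $Z$ is a normal lc center of $q$, disjoint from all the others. The fibers $Y_0$ and $Z_0$ are reduced and Cohen--Macaulay. There is a $\bQ$-divisor $\Theta\ge0$ on $Z$ such that $(Z,\Theta)\to B$ is locally stable.
\end{prop}
\begin{proof}
By Example~\ref{ex:smooth}, $Z$ is an lc center that meets no other over $B^\circ$. Its intersection with another lc center of $(Y,\Delta)$ is a union of lc centers, and these all dominate $B$. So the intersection is empty. In particular $Z$ is minimal, hence normal.

By (F3), $Y_0$ and $Z_0$ are reduced unions of lc centers of $(Y,\Delta+Y_0)$. The other fibers are smooth, so both are Cohen--Macaulay by (F4).

At the generic point of $Z$, the pair $(Y,\Delta^\sharp)$ is snc and $Z$ is a stratum. Take a dlt modification $(Y',\Delta')$ that is an isomorphism at this point \cite[\S1.4]{Kol13}. The strict transform $Z'$ of $Z$ is a stratum of $\lfloor\Delta'\rfloor$. The pair $(Y',\Delta'+Y'_0)$ is lc, and $Y'_0$ is Cartier and contains no stratum. Repeated adjunction gives an effective divisor $\Theta'$ such that $(Z',\Theta'+Z'_0)$ is lc and $K_{Z'}+\Theta'$ is the pullback of $(K_Y+\Delta^\sharp)|_Z$. Let $\Theta$ be the pushforward of $\Theta'$ to $Z$. Then $(Z,\Theta+Z_0)$ is crepant to $(Z',\Theta'+Z'_0)$, so it is lc.
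\end{proof}

\subsection{Generic smoothness of the ambient space}

An lc center of a stable pair can specialize into the singular locus of the special fiber. The next result shows that this does not happen here. Its proof uses a plt blowup, as in the construction of Koll\'ar components \cite{Xu}.

\begin{prop}\label{prop:smooth}
Let $\eta$ be a generic point of $Z_0$. Then $Y\to B$ is smooth at $\eta$, and the image of $\sigma_1$ at $\eta$ is $I_ZL_1$.
\end{prop}
\begin{proof}
Shrink $Y$ around $Z$ so that it contains no other lc center. Then $(Y,\Delta)$ has exactly one divisor $E$ of log discrepancy $0$, obtained over $B^\circ$ by blowing up $Z$. The ring $R=\cO_{Z,\eta}$ is a discrete valuation ring with uniformizer $t$.

\emph{Step 1: extracting $E$.} A $\bQ$-factorial dlt modification $(Y'',E+\Delta'')$ of $(Y,\Delta)$ has $E$ as its only exceptional divisor. For small $\epsilon>0$, the pair $(Y'',(1-\epsilon)E+\Delta'')$ is klt, and its log canonical class is $-\epsilon E$ over $Y$. Let $\pi:Y'\to Y$ be its relative canonical model \cite{BCHM}.

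Over $B^\circ$, the morphism $\pi$ is the blowup of $Z$. The divisor $-E$ is $\pi$-ample, so $\pi^{-1}(Z)=E$ as sets. The crepant pair $(Y',E+\Delta')$ is plt and locally stable, so $E$ is normal. By adjunction, there is an effective divisor $\Delta_E$ such that $(E,\Delta_E+E_0)$ is lc and $K_E+\Delta_E$ is $\bQ$-linearly trivial over $Z$. Here $E_0=\operatorname{div}_E(t)$. In particular, $E_0$ is reduced and has no component in common with $\Delta_E$.

\emph{Step 2: $E_R=E\times_Z\Spec R$ is a projective space over $R$.} At the generic point of $Z$, the sections of $F_1(d_1)$ span the $c$-dimensional vector space $(I_Z/I_Z^2)\otimes L_1(d_1)$. Let $N$ be the $R$-lattice that they generate. Then $\bP(N)\cong\bP^{c-1}_R$ has the same generic fiber as $E_R$.

The $k$ general sections defining the members of $\sigma_1$ give hyperplanes $h_1,\dots,h_k\subset\bP(N)$, which are in general position on the special fiber $\bP(N)_0$. On the generic fiber, $\Delta_E=\frac ck\sum h_j$. Compare the two lc pairs
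\[
(E_R,\ \Delta_E+E_0)\qquad\text{and}\qquad\Bigl(\bP(N),\ \frac ck\sum h_j+\bP(N)_0\Bigr).
\]
They agree on the generic fiber, and both log canonical classes are $\bQ$-linearly trivial. Their pullbacks to a common resolution therefore differ by a rational multiple of $\operatorname{div}(t)$. Each pair has a vertical divisor of log discrepancy $0$, so the multiple is zero. Thus the pairs are crepant.

The second pair is snc with $c/k<1$, so $\bP(N)_0$ is its only divisor of log discrepancy $0$. Hence the special fiber of $E_R$ is irreducible, and $E_R\dashrightarrow\bP(N)$ is an isomorphism in codimension one. An ample divisor on $E_R$ corresponds to a positive multiple of the hyperplane class. Therefore $E_R\cong\bP(N)$.

\emph{Step 3: $E$ is Cartier along $E_R$.} The scheme $Y'$ is regular along the generic fiber of $E_R$. It is also regular at the generic point of the special fiber of $E_R$. Indeed, that point has codimension one in $Y'_0$, and it is not a node by (F2).

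Let $x$ be any point of $E_R$. Take the local cyclic cover defined by the $\bQ$-Cartier divisor $E$, of degree equal to its index at $x$. This cover is \'etale wherever $E$ is Cartier. It has a single point over $x$, with the same residue field. The pullback of $(Y',E+\Delta')$ is plt, so the preimage of $E$ is normal \cite[5.20 and 5.51]{KM}. This preimage is \'etale in codimension one over the regular scheme $E_R$, hence \'etale by purity. So the index is $1$. It follows that $Y'$ is regular along $E_R$, and that $\cO(-E)|_{E_R}\cong\cO(1)$.

\emph{Step 4: descent to $Y$.} Put $\fa_j=(\pi_*\cO(-jE))_\eta$, so that $\fa_1=I_{Z,\eta}$. We have $H^1(E_R,\cO(j))=0$ for $j\ge0$. Serre vanishing and descending induction give $(R^1\pi_*\cO(-jE))_\eta=0$ for all $j\ge0$. Therefore
\[
\bigoplus_{j\ge0}\fa_j/\fa_{j+1}\cong\bigoplus_{j\ge0}H^0(E_R,\cO(j))
\]
is a polynomial ring in $c$ variables over $R$.

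Let $x_1,\dots,x_c\in\fa_1$ lift a basis of $\fa_1/\fa_2$. Then $\fa_1=(x_1,\dots,x_c)+\fa_j$ for every $j$. The algebra $\bigoplus\fa_j$ is finitely generated, so $\fa_j\subset\fa_1^2$ for large $j$. By Nakayama's lemma, $\fa_1=(x_1,\dots,x_c)$. So the maximal ideal of the $(c+1)$-dimensional ring $\cO_{Y,\eta}$ is $(t,x_1,\dots,x_c)$, and $Y\to B$ is smooth at $\eta$.

In particular, $L_1$ extends to an invertible sheaf at $\eta$, and the image of $\sigma_1$ lies in $I_ZL_1$. Since $\Delta_E$ has no vertical component, the class in $\fa_1/\fa_2$ of the equation of the $j$th member of $\sigma_1$ has divisor exactly $h_j$. Any $c$ of these classes form a basis, so the corresponding equations generate $\fa_1$.
\end{proof}

\subsection{Compactifying the space of smooth subvarieties}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work directly in the setting of (4). Let $\mathcal X\to\cS$ be the family and $H\to\cS$ its relative Hilbert scheme, which is a projective stack. Take the varying target $T=\mathcal X\times_\cS H\to H$, with $F_1$ the universal ideal and $a_1=c$. Example~\ref{ex:smooth} gives a morphism $H^\circ\to\cE$ over $H$.

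We claim that it is an open immersion. Consider the open substack of $\cE$ that lies over $H^\circ$ and on which $f$ is an isomorphism. At a point of this substack over $[\overline Z]\in H^\circ$, the sheaf $L_1$ extends to an invertible sheaf on $X$. Since $c\ge2$, the map $\sigma_1:I_{\overline Z}\to L_1$ is multiplication by a section of $L_1$. The degree of $L_1$ is locally constant, so this section is nowhere zero on an open and closed substack. There $Z$ is a union of components of $\overline Z$, and the condition $Z=\overline Z$ is again open and closed. A family over a reduced base that satisfies these conditions is the tautological one. This proves the claim.

Let $\Hbar$ be the closure of $H^\circ$ in $\cE$. It is a projective stack over $H$ by Proposition~\ref{prop:emb}, and $Y$ and $Z$ are flat over it by definition. Every point of $\Hbar$ is the image of $0$ under a morphism $B\to\Hbar$ that sends $B^\circ$ into $H^\circ$. Over such a curve, each irreducible component of $Z$ is as in Notation~\ref{notn:limit}. These components are disjoint by Proposition~\ref{prop:sing}. Statements (1) and (2) now follow from Lemma~\ref{lem:members} and Propositions~\ref{prop:sing} and~\ref{prop:smooth}.

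For connected curves, the universal $Z$ is a family of prestable curves with a morphism to $X$. Its stabilization \cite{BM} gives the second morphism in (3). For the last assertion of (4), take $\cS$ to be the stack of stable varieties from (F1), with $\mathcal X$ its universal family.
\end{proof}

\section{Camera configurations}\label{sec:cameras}

Here we prove Theorem~\ref{thm:cam}. We first show that a pinhole camera remains one in the limit. We then construct the two compactifications and compare them with the Hilbert schemes.

\subsection{Limits of pinhole cameras}

\begin{lem}\label{lem:pinhole}
Let $q$ be a stable family over $B$ with $F_i=\cO_T^3$ and $a_i=3$. Suppose that, over $B^\circ$, the fibers of $Y$ are $\bP^3$ and $\sigma_i$ is a pinhole camera at whose center the other $\sigma_j$ are surjective. Let $p_i\subset Y$ be the closure of the center. Then $p_i$ is a section, $Y\to B$ is smooth along it, and it meets no other lc center of $q$. The sheaf $L_i$ extends to an invertible sheaf on $Y$, and the image of $\sigma_i$ is $I_{p_i}L_i$.
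\end{lem}
\begin{proof}
Propositions~\ref{prop:sing} and~\ref{prop:smooth} give all the assertions near $p_i$. Choose a general boundary in which $\sigma_i$ contributes three members $H_1,H_2,H_3$ of degree $0$, each with coefficient $1$. These are lc centers of a locally stable family. By (F2) and (F3), every component of $H_1\cap H_2\cap H_3$ dominates $B$. So this intersection is $p_i$. On the complement of $H_j$, the section defining $H_j$ trivializes $L_i$. Since $Y$ is normal, $\sigma_i$ extends there to a surjection.
\end{proof}

\subsection{Uncalibrated cameras}

\begin{proof}[Proof of Theorem~\ref{thm:cam}(1)]
Example~\ref{ex:cameras} gives a morphism $\Cam_n\to\cQ$. It is injective on points, and the objects in its image have no nontrivial automorphisms. Let $\Cambar_n$ be the normalization of the closure of the image. By Zariski's main theorem, it contains $\Cam_n$ as a dense open substack. Each of its fibers $Y$ is the limit of a one-parameter family in $\Cam_n$. So Lemma~\ref{lem:pinhole} provides the points $p_i$ and the morphisms $\varphi_i$.

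Take three general members of each camera, all with coefficient $1$. On the general fiber they form an arrangement of $3n$ planes in linear general position. So $(Y,\Delta)$ is the stable limit of such arrangements, and hence is one of the pairs of Hacking--Keel--Tevelev. By \cite[Theorem 1.1]{HKT}, the sheaf $\omega_Y(\Delta)$ is invertible and very ample, and residues give its space of sections a basis canonically attached to the marked pair.

An automorphism of the quasimap preserves every member. It therefore fixes this basis and is trivial. So $\Cambar_n$ is a projective variety. Finally, $Y$ is Cohen--Macaulay and each $L_i$ is invertible, so $Y$ is Gorenstein. It is slc because $(Y,\Delta)$ is.
\end{proof}

\subsection{Calibrated cameras}

\begin{proof}[Proof of Theorem~\ref{thm:cam}(2)]
Let $\cS$ be the closure of $\CalCam_n^\circ$ in the relative Hilbert scheme of the universal threefold over $\Cambar_n$. Let $T\to\cS$ be the pullback of the universal threefold. On $T$, take $n$ copies of $\cO_T^3$ with weight $3$, and the universal ideal with weight $2$.

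A smooth calibrating conic $C$ contains no camera center. So a point of $\CalCam_n^\circ$ gives a stable embedding: $f$ is an isomorphism, the maps $\sigma_i$ are the cameras and the inclusion $I_C\subset\cO$, and $Z=C$. Let $\CalCambar_n$ be the normalization of the closure of $\CalCam_n^\circ$ in $\cE$. As before, it contains $\CalCam_n^\circ$ as a dense open substack.

Consider a one-parameter limit. By Proposition~\ref{prop:sing}, the threefold is Cohen--Macaulay and $C$ is nodal. By Lemma~\ref{lem:pinhole}, the centers and cameras are as claimed, and $C$ avoids the centers. So each $\varphi_i$ is a morphism on the total space of the family of curves. By flatness, the limit curve is connected of arithmetic genus $0$ and maps onto $C_i$ with degree $1$.
\end{proof}

\subsection{Morphisms to Hilbert schemes}

\begin{proof}[Proof of Theorem~\ref{thm:cam}(3)]
The composite $\CalCambar_n\to\cS\to\Cambar_n$ extends the decalibration morphism.

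Consider the closure of the graph of $\Cam_n\to\Hilb_{(\bP^2)^n}$. It is proper and birational over the normal variety $\Cambar_n$. So it suffices to show that the Hilbert limit of a one-parameter family is determined by its stable limit.

Let $Y\to B$ be the stable family, and let $\widehat Y$ be its blowup along the sections $p_i$. By Lemma~\ref{lem:pinhole}, the cameras define a morphism $\widehat Y\to(\bP^2)^n\times B$. Its image is the closure of the family of multiview varieties. So the support of the Hilbert limit is the image of $\widehat Y_0$, which depends only on the stable limit.

By \cite[\S3]{AST}, there is a unique Borel-fixed ideal with the Hilbert function of a multiview ideal, and it is radical. It is the generic initial ideal of every ideal with that Hilbert function, so all of these are radical. Hence the Hilbert limit is reduced, and it is determined by its support.

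The same argument applies to the image of $C$ in $C_1\times\dots\times C_n\cong(\bP^1)^n$. On the open part this image is a translate of the diagonal, and all flat limits of such curves are reduced \cite[\S2]{CS}. The diagram Hilbert scheme is closed in the product of the two Hilbert schemes, so the top arrow extends. The square commutes because it does so on a dense open substack.
\end{proof}

\section{Questions}\label{sec:questions}

We close with three problems that our methods leave open.

\begin{question}
Do stable embeddings of curves carry a virtual fundamental class?
\end{question}
The spaces of \cite{KKO} do. Since $\Hbar$ maps both to the Hilbert scheme and to the space of stable maps, such a class might help to compare the two ways of counting curves on a threefold.

\begin{question}
What is the right theory over non-reduced bases?
\end{question}
One can ask that the Cayley pair be a stable family in the sense of \cite{Kol23}. We do not know whether the resulting scheme structure is independent of $d$ and $k$. An answer would allow the deformation theory of \cite{LVM} to be studied at boundary points.

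\begin{question}
Do $\Cambar_n$ and $\CalCambar_n$ have analogues in positive and mixed characteristic?
\end{question}
The open moduli spaces exist over $\mathbf Z[1/2]$, whereas our construction uses the minimal model program. For uncalibrated cameras, the toric methods of \cite{HKT} offer a possible substitute.

\end{document}
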